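\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tq}{\mathbb T^d_\theta}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Besov and Triebel-Lizorkin spaces on quantum tori]
{An elementary proof of the characterizations of Besov and
Triebel-Lizorkin spaces on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification:} 46L52, 46L51, 42B25, 42B15.}
\thanks{{\it Key words:} Quantum tori, Besov spaces, Triebel-Lizorkin spaces,
shifted square functions, Fourier multipliers, Poisson and heat semigroups.}

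\begin{abstract}
This paper contains a short proof of the theorems of Xiong, Xu and Yin that
characterize Besov and Triebel-Lizorkin spaces on a quantum torus by general
test functions and by the Poisson and heat semigroups. All their indices are
covered, including $p=1$. The proof rests on an estimate for translates of a
sequence of polynomials, which follows from the operator monotonicity of
fractional powers and a telescoping sum. It uses no Calder\'on-Zygmund theory,
Hardy or BMO spaces, atoms, or martingale or maximal inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The theory of function spaces on quantum tori was built by Xiong, Xu and Yin
in \cite{XXY}. That memoir has several families of results and no single
labelled main theorem. We take as its main theorem the characterization of
Besov and Triebel-Lizorkin spaces \cite[Sections 3.2--3.4, 4.3, 4.4]{XXY},
which its authors describe as the hardest part. We reprove it in full,
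together with the multiplier theorem behind it. The results of \cite{XXY} on
Sobolev spaces, interpolation, embeddings and completely bounded multipliers
are not treated here.

The difficulty lies in the Triebel-Lizorkin case. The classical proofs use
Peetre's maximal function, which has no pointwise meaning for operators. In
\cite{XXY} it is replaced by a multiplier theorem whose proof needs
Calder\'on-Zygmund estimates into column and row BMO, the interpolation and
atomic decomposition of operator-valued Hardy spaces \cite{Mei,CXY}, and the
square function characterizations of these spaces from the separate paper
\cite{XXX}. The full range of the Poisson characterization then takes a
further singular integral argument. The later work \cite{XX} on $\R^d$ follows
the same route, and we know of no other.

We first fix the notation. Let $\theta$ be a real skew-symmetric $d\times d$
matrix. The quantum torus $\Tq$ is the von Neumann algebra generated by
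unitaries $U_1,\dots,U_d$ with $U_kU_j=e^{2\pi i\theta_{kj}}U_jU_k$, in the
representation given by its trace $\tau$. Here $\tau(1)=1$ and $\tau(U^m)=0$
for $m\ne0$, where $U^m=U_1^{m_1}\cdots U_d^{m_d}$. A distribution is a series
$x=\sum_{m\in\Z^d}\wh x(m)U^m$ with coefficients of polynomial growth. For a
function $\psi$ on $\R^d$ and $\e>0$ we put
\[
 \psi(\e D)x=\sum_m\psi(\e m)\,\wh x(m)U^m ,
\]
with $\psi(0)=0$ if $\psi$ is given only on $\R^d\setminus\{0\}$. Fix a smooth
$\f\ge0$ supported in the annulus $\mathbb A=\{\frac12\le|\xi|\le2\}$ such that
$\sum_{j\in\Z}\f(2^{-j}\xi)=1$ for $\xi\neq0$. With $|y|^2=y^*y$ and
$\alpha\in\R$, the Besov and column Triebel-Lizorkin norms are
\begin{align*}
 \|x\|_{B^\alpha_{p,q}}&=|\wh x(0)|+
 \Big(\sum_{j\ge0}2^{jq\alpha}\|\f(2^{-j}D)x\|_p^q\Big)^{1/q},
 &&1\le p,q\le\infty,\\
 \|x\|_{F^{\alpha,c}_p}&=|\wh x(0)|+
 \Big\|\Big(\sum_{j\ge0}2^{2j\alpha}|\f(2^{-j}D)x|^2\Big)^{1/2}\Big\|_p,
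 &&1\le p<\infty.
\end{align*}

\medskip\noindent{\bf Characterizations.}
Theorem~\ref{general} says that $\f$ may be replaced in both norms by any
$\psi$ that has no zero in $\mathbb A$ and satisfies one summability
condition, and that the sum over $j$ may be replaced by an integral. The
hypotheses of \cite{XXY} imply this condition. The Poisson and heat symbols
satisfy it in the whole range of indices, so they need no separate theory.
For instance, if $\mathbb P_rx=\sum r^{|m|}\wh x(m)U^m$, if $k>\alpha$ is an
integer and if $\J_r^k$ denotes $k$-fold differentiation in $r$ (integration
when $k<0$), then
\[
 \|x\|_{F^{\alpha,c}_p}\approx\max_{|m|<k}|\wh x(m)|+
 \Big\|\Big(\int_0^1(1-r)^{2(k-\alpha)}|\J^k_r\mathbb P_rx_k|^2
 \frac{dr}{1-r}\Big)^{1/2}\Big\|_p ,
\]
where $x_k$ is the part of $x$ with frequencies $|m|\ge k$.

\medskip\noindent{\bf The method.}
Suppose that $x_j$ is a polynomial of degree at most $2^j$. Lemma~\ref{shift}
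shows that translating each $x_j$ by at most $2^{L-j}$ multiplies
$\|(\sum|x_j|^2)^{1/2}\|_p$ by at most $CL$. Since a multiplier is an average
of translations, the multiplier theorem follows from the triangle inequality.
For $p\le2$ the lemma is a direct computation with traces, and $p=1$ plays no
special role. For $p>2$ it follows by duality from M.~Riesz's theorem, whose
proof we include. Besides elementary operator inequalities, we use only
H\"older's inequality, duality and Riesz-Thorin interpolation for
noncommutative $L_p$-spaces.

Several ingredients are borrowed. For scalar functions, logarithmic bounds for
shifted square and maximal functions are known; see Muscalu \cite{Mu}, Park
\cite{Park} and the account in \cite{Haar}. Weighting by negative powers of
partial square functions and then telescoping is the standard device of
$H_1$-BMO duality, used for operators in \cite{PX97,Mei,XXX}. The comparison of
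shifted with unshifted terms resembles inequalities for tangent sequences
(cf.\ \cite{JOW}). The decomposition and absorption in
Section~\ref{sec-general} follow Triebel \cite[Section 2.4.1]{Tr} and
\cite{XXY}, and Section~\ref{sec-diff} is classical. What we believe to be new
is Lemma~\ref{shift} for operators, its proof for $p\le2$, and its use in place
of Hardy space theory.

\medskip
We write $A\les B$ if $A\le CB$, for numbers or positive operators, and
$A\approx B$ if also $B\les A$. Constants may depend on $d$, the indices and
the test functions, but not on $\theta$ or on the elements being estimated. An
equivalence includes the assertion that both sides are finite together.

\section{Preliminaries}

This section recalls a few standard facts and sets up a common notation for the
two scales of spaces. A reference for noncommutative $L_p$-spaces is
\cite{PX03}.

\subsection{Column spaces}
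For a Hilbert space $H$, let $L_p(H)$ be the column subspace of
$L_p(B(H)\overline\otimes\Tq)$, with norm $\|(x^*x)^{1/2}\|_p$. An $H$-valued
polynomial is a finite sum $x=\sum\wh x(m)\otimes U^m$ with $\wh x(m)\in H$. It
has \emph{degree at most $n$} if $\wh x(m)=0$ whenever $\max_i|m_i|>n$. We have
$\|\wh x(m)\|\le\|x\|_p$. An operator $b:H\to H'$ acts on the coefficients, and
$|bx|^2\le\|b\|^2|x|^2$. If $1<p<\infty$, polynomials are dense in $L_p(H)$,
and its dual is $L_{p'}(H)$ under the pairing $\tau(y^*x)$.

The translation by $s\in\R^d$ is the trace preserving automorphism given by
$T_sU^m=e^{-2\pi i s\cdot m}U^m$. It acts isometrically on $L_p(H)$, and
$|T_sx|^2=T_s|x|^2$.

Let $A\le B$ be positive invertible elements of $\Tq$ and $0\le r\le1$. The
L\"owner-Heinz inequality gives $A^r\le B^r$ and $B^{-r}\le A^{-r}$. It implies
\begin{equation}\label{tele}
 r\,\tau\big((B-A)B^{r-1}\big)\le\tau(B^r)-\tau(A^r),
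\end{equation}
because the right side equals $r\int_0^1\tau\big((B-A)(A+t(B-A))^{r-1}\big)dt$.
We also use the Cauchy-Schwarz inequality, for scalar functions $\kappa$ and
$w>0$ and an operator-valued function $f$:
\begin{equation}\label{CS}
 \Big|\int\kappa f\Big|^2\le\int\frac{|\kappa|^2}{w}\ \int w\,|f|^2 .
\end{equation}

\subsection{Fourier multipliers}
For a symbol $\phi(\xi)=\int_{\R^d}k(s)e^{-2\pi is\cdot\xi}ds$ with values in
$B(H,H')$, and for $\delta\ge0$, set
\[
 [\phi]_\delta=\int_{\R^d}\|k(s)\|(1+|s|)^\delta ds .
\]
If $[\phi]_0<\infty$, then
\begin{equation}\label{average}
 \phi(\e D)x=\int_{\R^d}k(s)\,T_{\e s}x\,ds,\qquad\text{so}\qquad
 \|\phi(\e D)x\|_p\le[\phi]_0\|x\|_p .
\end{equation}
A change of variables gives
$[\phi(\lambda\,\cdot)]_\delta\le\max(1,\lambda)^\delta[\phi]_\delta$ for
$\lambda>0$. The quantity $[\phi]_\delta$ is bounded on bounded subsets of
$C_c^\infty$.

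\subsection{The two scales}
We treat two cases at once. Below, $y=(y_\omega)$ is a family of scalar or
$H$-valued elements indexed by a measure space with measure $\mu$.

\smallskip\noindent
\emph{Case B.} Here $X=B^\alpha_{p,q}$ with $1\le p,q\le\infty$, $\delta=0$, and
\[
 \|y\|_{E(\mu)}=\Big(\int\|y_\omega\|_p^q\,d\mu\Big)^{1/q},\qquad
 \|f\|_Y=\|\F^{-1}f\|_{L_1(\R^d)} .
\]
\emph{Case F.} Here $X=F^{\alpha,c}_p$ with $1\le p<\infty$. We fix
$\sigma>\frac d2$ and $0<\delta<\sigma-\frac d2$, and put
\[
 \|y\|_{E(\mu)}=\Big\|\Big(\int|y_\omega|^2d\mu\Big)^{1/2}\Big\|_p,\qquad
 \|f\|_Y=\|f\|_{H_2^\sigma}=\big\|(1+|s|^2)^{\sigma/2}\F^{-1}f\big\|_{L_2(\R^d)} .
\]
In Case F, $E(\mu)$ is the column space over $L_2(\mu;H)$. A family of
distributions is identified with an element of this space through its Fourier
coefficients, and has infinite norm if there is no such element. We write $E$
when $\mu$ is counting measure on $\{j\ge0\}$. With
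\[
 N_\psi(x)=\big\|\big(2^{j\alpha}\psi(2^{-j}D)x\big)_{j\ge0}\big\|_E
\]
we have $\|x\|_X=|\wh x(0)|+N_\f(x)$ in both cases.

The norm of $Y$ changes by a bounded factor under dilations by factors in a
compact subset of $(0,\infty)$. For Hilbert-valued $f$ and scalar $g$, the
Cauchy-Schwarz and Young inequalities give
\begin{equation}\label{Y}
 [f]_\delta\les\|f\|_Y,\qquad \|gf\|_Y\les[g]_\rho\,\|f\|_Y,
\end{equation}
where $\rho=0$ in Case B and $\rho=\sigma$ in Case F. Finally, let
$\Phi=\f(2\,\cdot)+\f+\f(\cdot/2)$, so that $\Phi\f=\f$.

\section{A multiplier theorem}

All the characterizations will be deduced from the next result. The linear
dependence on $K$ will be needed in Section~\ref{sec-general}.

\begin{thm}\label{mult}
Let $K\ge1$ be an integer. For $j\ge0$ let $x_j$ be an $H$-valued polynomial of
degree at most $2^{j+K}$, and let $\phi_j$ be a symbol with values in
$B(H,H')$. Then, in both cases,
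\[
 \big\|\big(\phi_j(2^{-j}D)x_j\big)_j\big\|_E
 \les K\,\sup_j[\phi_j]_\delta\;\|(x_j)_j\|_E ,
\]
with a constant depending only on $p$, $d$ and $\delta$.
\end{thm}

Case B is contained in \eqref{average}. So in the rest of this section we are
in Case F, and by passing to the limit we may work with finite sequences. The
proof uses two lemmas. The first is well known, and its proof is M.~Riesz's
argument \cite{Riesz}. Let $\Pi_j$ be the multiplier that keeps the frequencies
with $\max_i|m_i|\le2^j$.

\begin{lem}\label{riesz}
If $1<p<\infty$, then $\|(\Pi_jx_j)_j\|_E\les\|(x_j)_j\|_E$.
\end{lem}

\begin{proof}
Let $Q$ be the multiplier that keeps the frequencies with $m_1>0$, acting on
matrices of polynomials. Suppose that $p$ is even and $y=y^*$. Write
$2Qy=u+iv$ with $u,v$ self-adjoint. Then
$u=y-\int_0^1T_{(s,0,\dots,0)}y\,ds$, so $\|u\|_p\le2\|y\|_p$. All frequencies
of $(u+iv)^p$ have $m_1>0$, so its trace is zero. Expanding the product and
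using H\"older's inequality, we get
\[
 \|v\|_p^p\le(\|u\|_p+\|v\|_p)^p-\|v\|_p^p ,
\]
that is, $\|v\|_p\le(2^{1/p}-1)^{-1}\|u\|_p$. Hence $Q$ is bounded on $L_p$ for
even $p$, and for $1<p<\infty$ by interpolation and duality. The bound does not
depend on the size of the matrices, so $Q$ is bounded on $E$.

The multiplier that keeps $m_1\ge-2^j$ is
$y\mapsto U_1^{-2^j-1}Q(U_1^{2^j+1}y)$. Left multiplication by a unitary does
not change $|y|^2$, so applying this multiplier to the $j$th term for every $j$
is bounded on $E$. The map $(x_j)\mapsto(\Pi_jx_j)$ is a product of $2d$ maps
of this kind.
\end{proof}

The second lemma is the heart of the paper.

\begin{lem}\label{shift}
Let $1\le p<\infty$ and let $L\ge1$ be an integer. If $x_j$ is an $H$-valued
polynomial of degree at most $2^j$ and $|t_j|\le2^{L-j}$ for each $j$, then
\[
 \Big\|\Big(\sum_j|T_{t_j}x_j|^2\Big)^{1/2}\Big\|_p
 \le C_{p,d}\,L\,\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_p .
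\]
\end{lem}

\begin{proof}
\emph{Step 1: $1\le p\le2$.} By the triangle inequality, it suffices to prove
the estimate without the factor $L$ when all indices lie in one residue class
modulo $L$. Under this assumption,
\begin{equation}\label{gap}
 2^i|t_j|\le1\quad\text{whenever } i<j .
\end{equation}
Let $w(s)=(1+|s|)^{-2d-2}$, which satisfies $w(s+s')\ge w(s)w(s')$. Put
\[
 a_j=|x_j|^2,\qquad b_j=\int_{\R^d}w(s)\,T_{2^{-j}s}a_j\,ds .
\]
These positive operators satisfy
\begin{equation}\label{two}
 a_j\les b_j,\qquad\qquad T_tb_j\ge w(2^jt)\,b_j\quad(t\in\R^d).
\end{equation}
Indeed, if $\kappa$ is a Schwartz function whose Fourier transform is $1$ on
$[-1,1]^d$, then $x_j=\int\kappa(s)T_{2^{-j}s}x_j\,ds$, and \eqref{CS} gives
the first inequality. The second follows from
$T_tb_j=\int w(s-2^jt)T_{2^{-j}s}a_j\,ds$.

For $\e>0$ define
\[
 R_j=\e+\sum_{i\le j}a_i,\qquad Z=\e+\sum_i\big(b_i+T_{t_i}b_i\big).
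\]
Fix $j$ and $t\in\{0,t_j\}$. Then $Z\ge\e+\sum_{i<j}b_i+T_tb_j$. Translating
this inequality and using \eqref{two} and \eqref{gap}, we obtain for all
$s\in\R^d$
\[
 T_{-t-2^{-j}s}Z\ \ge\ \e+\sum_{i<j}w(2^it)\,w(2^{i-j}s)\,b_i+w(s)\,b_j
 \ \gtrsim\ w(s)R_j .
\]
Let $\gamma=1-\frac p2\in[0,\frac12]$. By the L\"owner-Heinz inequality,
$T_{-t-2^{-j}s}(Z^{-\gamma})\les w(s)^{-\gamma}R_j^{-\gamma}$. Since
$w^{1-\gamma}=w^{p/2}$ is integrable, it follows that
\[
 \tau\big(Z^{-\gamma}\,T_tb_j\big)
 =\int_{\R^d}w(s)\,\tau\big(T_{-t-2^{-j}s}(Z^{-\gamma})\,a_j\big)\,ds
 \les\tau\big(R_j^{-\gamma}a_j\big).
\]
We sum over $j$ and both choices of $t$, and apply \eqref{tele} with
$r=\frac p2$, $B=R_j$ and $A=R_j-a_j$. The sum telescopes:
\[
 \tau(Z^{p/2})=\tau(Z^{-\gamma}Z)
 \les\e^{p/2}+\sum_j\tau\big(R_j^{-\gamma}a_j\big)
 \les\tau\Big(\Big(\e+\sum_ja_j\Big)^{p/2}\Big).
\]
By \eqref{two}, $\sum_j|T_{t_j}x_j|^2=\sum_jT_{t_j}a_j\les Z$. Letting
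$\e\to0$ finishes this step.

\smallskip\noindent
\emph{Step 2: $2<p<\infty$.} For polynomials $y_j$ we have
\[
 \sum_j\tau\big(y_j^*\,T_{t_j}x_j\big)
 =\sum_j\tau\big((T_{-t_j}\Pi_jy_j)^*\,x_j\big).
\]
By Step 1 and Lemma~\ref{riesz}, both for the exponent $p'$, the column
$L_{p'}$-norm of $(T_{-t_j}\Pi_jy_j)$ is at most $CL$ times that of $(y_j)$.
Duality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Assume that $[\phi_j]_\delta\le1$ for all $j$, and let $k_j=\F^{-1}\phi_j$. Put
$\Omega_0=\{|s|\le1\}$ and $\Omega_l=\{2^{l-1}<|s|\le2^l\}$ for $l\ge1$. Fix
$l$. Since $\int_{\Omega_l}\|k_j\|\le2^{(1-l)\delta}$, on $\Omega_l$ we can
write $k_j(s)\,ds=2^{(1-l)\delta}v_j(s)\,d\mu_j(s)$, where $\mu_j$ is a
probability measure and $\|v_j(s)\|\le1$. Choose independent random points
$s_j$ with laws $\mu_j$. Then
\[
 \Big(\int_{\Omega_l}k_j(s)T_{2^{-j}s}x_j\,ds\Big)_j
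 =2^{(1-l)\delta}\;\mathbb E\,\big(v_j(s_j)\,T_{2^{-j}s_j}x_j\big)_j .
\]
Lemma~\ref{shift} applies with $j+K$ in place of $j$ and $L=l+K$. So the norm
of this sequence in $E$ is $\les2^{-l\delta}(l+K)\|(x_j)\|_E$. Sum over $l\ge0$
and use \eqref{average}.
\end{proof}

\begin{rk}
Theorem~\ref{mult} contains \cite[Theorem 4.1]{XXY}. That theorem concerns
symbols with $\phi_j\rho_j$ supported in $2^j\mathbb A$. It bounds the norm in
$E$ of $(2^{j\alpha}\phi_j(D)\rho_j(D)x)$ by that of $(2^{j\alpha}\rho_j(D)x)$
times $\sup_{j\ge0,\,|k|\le2}\|\phi_j(2^{j+k}\cdot)\f\|_{H_2^\sigma}$. To obtain
it, take the symbols $\phi_j(2^j\cdot)\Phi$ and the polynomials
$2^{j\alpha}\Pi_{j+1}\rho_j(D)x$, and use \eqref{Y}. For $p>1$ the projections
are removed by Lemma~\ref{riesz}. For $p=1$ it is assumed in \cite{XXY} that
$\rho_j$ is supported in $2^j\mathbb A$, so they have no effect.
\end{rk}

\section{A general characterization}\label{sec-general}

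We now prove the main theorem, in discrete and continuous form, for both
scales.

\begin{thm}\label{general}
Let $\alpha\in\R$. Let $\psi$ be infinitely differentiable on
$\R^d\setminus\{0\}$, with no zero in $\mathbb A$, and suppose that
\begin{equation}\label{hyp}
 \sum_{l\in\Z}(1+|l|)\,2^{-l\alpha}\,\|\psi(2^l\cdot)\f\|_Y<\infty .
\end{equation}
Then, in both cases and for every distribution $x$,
\[
 \|x\|_X\approx|\wh x(0)|+N_\psi(x)\approx|\wh x(0)|+
 \big\|\big(\e^{-\alpha}\psi(\e D)x\big)_{0<\e<1}\big\|_{E(d\e/\e)} .
\]
\end{thm}

\begin{rk}
In \cite{XXY} one fixes $\alpha_0<\alpha<\alpha_1$ and $h\in C_c^\infty$ equal
to $1$ on $\{|\xi|\le2\}$. In place of \eqref{hyp} it is assumed that
\[
 \sup_{l\ge0}2^{-l\alpha_0}\|\psi(2^l\cdot)\f\|_Y<\infty,\qquad
 [g]_{2\rho}<\infty\quad\text{for } g=|\cdot|^{-\alpha_1}h\psi ,
\]
with $\rho$ as in \eqref{Y}. (In Case F the first condition is printed there
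with an extra $\F^{-1}$; we state it as it is used in the proof there.) These
conditions imply \eqref{hyp}. The terms with $l\ge0$ are clearly summable. For
$l<0$ we have
$\psi(2^l\cdot)\f=2^{l\alpha_1}g(2^l\cdot)\,|\cdot|^{\alpha_1}\f$, whose norm in
$Y$ is $\les2^{l\alpha_1}$ by \eqref{Y}.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume $\wh x(0)=0$. In the first two steps we allow $\psi$ to take
values in a Hilbert space $H$. Put
$c_l=2^{-l\alpha}[\psi(2^l\cdot)\Phi]_\delta$. By \eqref{hyp} and \eqref{Y},
$\sum_l(1+|l|)c_l<\infty$.

\smallskip\noindent
\emph{Step 1: the upper estimate.} Suppose that $N_\f(x)<\infty$. For $l\in\Z$
define a sequence $y^l=(y_j^l)_{j\ge0}$ by
\[
 y^l_j=2^{j\alpha}\,\psi(2^{-j}D)\,\f(2^{-j-l}D)x .
\]
Writing $i=j+l$, we have $y_j^l=0$ if $i<0$, and otherwise
\[
 y_j^l=2^{-l\alpha}\,\big(\psi(2^l\cdot)\Phi\big)(2^{-i}D)\,
 \big(2^{i\alpha}\f(2^{-i}D)x\big).
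\]
Theorem~\ref{mult} with $K=1$ therefore gives
\begin{equation}\label{piece}
 \|y^l\|_E\les c_l\,N_\f(x).
\end{equation}
Thus $\sum_ly^l$ converges absolutely in $E$. Comparing Fourier coefficients
shows that its sum is $(2^{j\alpha}\psi(2^{-j}D)x)_j$. Hence
$N_\psi(x)\les N_\f(x)$.

\smallskip\noindent
\emph{Step 2: the lower estimate.} First let $x$ be a polynomial, so that
$N_\f(x)<\infty$. The symbol $\eta=\f\,\|\psi\|^{-2}\langle\,\cdot\,,\psi\rangle$
has values in $B(H,\mathbb C)$, belongs to $C_c^\infty$, and satisfies
$\eta\psi=\f$. For $K\ge1$ put $z=\sum_{l\le K}y^l$. Then $z_j$ has degree at
most $2^{j+K+1}$. Moreover $\sum_{l\le K}\f(2^{-l}\cdot)=1$ on $\mathbb A$, so
\[
 \eta(2^{-j}D)z_j=2^{j\alpha}\f(2^{-j}D)x .
\]
By Theorem~\ref{mult} and \eqref{piece},
\[
 N_\f(x)\les(K+1)\|z\|_E
 \les(K+1)N_\psi(x)+N_\f(x)\sum_{l>K}(1+l)c_l ,
\]
with constants independent of $K$. For large $K$ the last term is absorbed by
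the left side, and $N_\f(x)\les N_\psi(x)$.

For general $x$, apply this to the Fej\'er means $F_nx$. They are averages of
translates of $x$, so $N_\psi(F_nx)\le N_\psi(x)$. For each $j$,
$\f(2^{-j}D)F_nx$ tends to $\f(2^{-j}D)x$ in a finite dimensional space.
Therefore $N_\f(x)\le\liminf_nN_\f(F_nx)\les N_\psi(x)$.

Apart from $\f$, $d$ and the indices, the constants in these two steps depend
only on a majorant $(c_l')$ of $(c_l)$ with $\sum(1+|l|)c'_l<\infty$ and, in
Step 2, on a bound for $[\eta]_\delta$.

\smallskip\noindent
\emph{Step 3: the continuous version.} Write $\e=2^{-j}u$ with $j\ge0$ and
$\frac12<u\le1$, so that $\e^{-\alpha}\approx2^{j\alpha}$. Let
$\psi_u=\psi(u\,\cdot)$. The function $\psi_u(2^l\cdot)\f$ is a dilate of
$\psi(2^l\cdot)\f(\cdot/u)$, and $\sum_{|i|\le2}\f(2^{-i}\cdot)=1$ on the
support of $\f(\cdot/u)$. So \eqref{Y} gives
\begin{equation}\label{unif}
 \sup_{1/2\le u\le1}\|\psi_u(2^l\cdot)\f\|_Y
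 \les\sum_{|i|\le2}\|\psi(2^{l+i}\cdot)\f\|_Y .
\end{equation}
By compactness there is $u_0\in(\frac12,1)$ such that $\psi_u$ has no zero in
$\mathbb A$ for $u_0\le u\le1$. For these $u$, the functions $\f/\psi_u$ form a
bounded subset of $C_c^\infty$.

In Case B, the continuous norm is equivalent to the $L_q(du/u)$-norm of
$u\mapsto N_{\psi_u}(x)$ on $(\frac12,1]$. By \eqref{unif} and Steps 1 and 2,
this function is $\les N_\f(x)$ on $(\frac12,1]$ and $\gtrsim N_\f(x)$ on
$[u_0,1]$, uniformly in $u$.

In Case F, take $H=L_2((\frac12,1),du/u)$ and $\Psi(\xi)=(\psi_u(\xi))_u$. The
continuous norm is equivalent to $N_\Psi(x)$. The $H$-valued function $\Psi$ is
smooth and has no zero in $\mathbb A$. It satisfies \eqref{hyp}, by
\eqref{unif} and Fubini's theorem. Steps 1 and 2 give
$N_\Psi(x)\approx N_\f(x)$.
\end{proof}

\section{The characterizations by Poisson and heat semigroups}

We now specialize $\psi$. Let $a=1$ for the Poisson semigroup and $a=2$ for the
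heat semigroup, and put $\lambda_m=|m|^a$. The semigroup and its circular form
are
\[
 \mathrm S_tx=\sum_me^{-(2\pi)^at\lambda_m}\,\wh x(m)U^m,\qquad
 \mathbb S_rx=\sum_mr^{\lambda_m}\,\wh x(m)U^m .
\]
For $k\ge0$, $\J^k$ is the $k$th derivative in the parameter. For $k<0$ it is
$|k|$-fold integration, over $(t,\infty)$ for $\mathrm S_t$ (with the constant
term omitted) and over $(0,r)$ for $\mathbb S_r$. In particular,
\[
 \J_r^k\,\mathbb S_rx=\sum_mC_k(\lambda_m)\,r^{\lambda_m-k}\,\wh x(m)U^m,
\]
where $C_k(\lambda)=\prod_{i=0}^{k-1}(\lambda-i)$ for $k\ge0$ and
$C_k(\lambda)=\prod_{i=1}^{|k|}(\lambda+i)^{-1}$ for $k<0$. Let
$x_k=\sum_{\lambda_m\ge k}\wh x(m)U^m$. When $a=2$, $x_k$ may be replaced by
$x$ below, since $C_k$ vanishes at $0,\dots,k-1$.

\begin{thm}\label{semigroup}
Let $\alpha\in\R$ and $k\in\Z$ with $ak>\alpha$. Then, in both cases and for
every distribution $x$,
\begin{enumerate}[\rm(i)]
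\item $\|x\|_X\approx|\wh x(0)|+
 \big\|\big(t^{k-\alpha/a}\,\J^k_t\,\mathrm S_tx\big)_{0<t<1}\big\|_{E(dt/t)}$;
\item $\|x\|_X\approx\max\limits_{\lambda_m<k}|\wh x(m)|+
 \big\|\big((1-r)^{k-\alpha/a}\,\J^k_r\,\mathbb S_rx_k\big)_{0<r<1}
 \big\|_{E(dr/(1-r))}$.
\end{enumerate}
An empty maximum is taken to be zero.
\end{thm}

\begin{proof}
All these expressions are finite on polynomials, and each dominates any fixed
coefficient $|\wh x(m)|$ up to a constant. So we may delete finitely many
coefficients and assume that $\wh x(m)=0$ whenever $\lambda_m<\max(k,1)$.

Let $\psi(\xi)=|\xi|^{ak}e^{-|\xi|^a}$. On $\mathbb A$, each derivative of
$\psi(2^l\cdot)$ is $O(2^{lak})$ as $l\to-\infty$, and decays faster than any
power of $2^{-l}$ as $l\to+\infty$. Since $ak>\alpha$, both $\psi$ and
$\psi(2\pi\,\cdot)$ satisfy \eqref{hyp}. Now
$t^k\J_t^k\mathrm S_tx=\pm\psi(2\pi t^{1/a}D)x$, so (i) is
Theorem~\ref{general} with $\e=t^{1/a}$.

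For (ii), choose a smooth function $\beta>0$ on $\R^d$ such that
\[
 \beta(\xi)=C_k(|\xi|^a)\,|\xi|^{-ak}\quad\text{for }|\xi|^a\ge\max(k,1).
\]
Near infinity, $\beta$ is a rational function of $|\xi|^{-a}$ with limit $1$.
Hence the symbols $\beta^{\pm1}(2^j\cdot)\Phi$, $j\ge0$, form a bounded subset
of $C_c^\infty$, and Theorem~\ref{mult} gives $\|\beta(D)x\|_X\approx\|x\|_X$.
With $r=e^{-t}$,
\[
 \J_r^k\,\mathbb S_rx=e^{kt}\,t^{-k}\,\psi(t^{1/a}D)\,\beta(D)x .
\]
For $0<t<1$ we have $e^{kt}\approx1$, $1-r\approx t$ and
$dr/(1-r)\approx dt/t$. By Theorem~\ref{general}, the part of the norm in (ii)
with $e^{-1}<r<1$ is therefore equivalent to $\|x\|_X$.

It remains to bound the part with $r\le e^{-1}$ from above. There
$r^{\lambda_m-k}\le e^{k-\lambda_m}$. Also
$|\wh x(m)|\les|m|^{-\alpha}\|x\|_X$, as one sees by choosing $j$ with
$\f(2^{-j}m)\ge\frac12$. By the triangle inequality, this part is
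\[
 \les\sum_{m\ne0}|m|^{ak-\alpha}e^{-\lambda_m}\,\|x\|_X\les\|x\|_X .\qedhere
\]
\end{proof}

\begin{rk}
Take $a=k=1$ and $\alpha=0$ in Case F. Then the right side of (ii) is the norm
of the Hardy space $\mathcal H^c_p(\Tq)$ of \cite{CXY}. Its equivalence with
the norm of $F^{0,c}_p$, which \cite{XXY} takes from \cite{XXX}, is thus a
consequence of the present proof. The lifting theorem also follows at once:
apply Theorem~\ref{mult} to the symbols $(4^{-j}+|\xi|^2)^{\nu/2}\Phi(\xi)$ to
see that $(1+|D|^2)^{\nu/2}$ lowers the index $\alpha$ by $\nu$, for any
$\nu\in\R$.
\end{rk}

\section{The characterization by differences}\label{sec-diff}

The last characterization concerns only Besov spaces and needs nothing beyond
\eqref{average}. For an integer $n\ge1$ let
$\omega^n_p(x,\e)=\sup_{|u|\le\e}\|(T_u-1)^nx\|_p$.

\begin{thm}
Let $1\le p,q\le\infty$ and $0<\alpha<n$. Then for every distribution $x$,
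\[
 \|x\|_{B^\alpha_{p,q}}\approx|\wh x(0)|+
 \Big(\int_0^1\e^{-q\alpha}\,\omega^n_p(x,\e)^q\,\frac{d\e}\e\Big)^{1/q}.
\]
\end{thm}

\begin{proof}
The symbol of $T_u-1$ is $d_u(\xi)=e^{-2\pi iu\cdot\xi}-1$. The inverse Fourier
transform of $d_u^n(2^i\cdot)\Phi$ is an $n$th difference of $\F^{-1}\Phi$ with
step $2^iu$, so $[d_u^n(2^i\cdot)\Phi]_0\les\min(1,2^i|u|)^n$. Therefore
\[
 2^{j\alpha}\omega_p^n(x,2^{-j})\les\sum_{i\ge0}
 2^{(j-i)\alpha}\min(1,2^{(i-j)n})\;2^{i\alpha}\|\f(2^{-i}D)x\|_p .
\]
Since $0<\alpha<n$, Young's inequality on $\Z$ bounds the $\ell_q$-norm of the
left side by $CN_\f(x)$.

Conversely, let $u_1,\dots,u_d$ be the coordinate vectors divided by $4$. The
functions $d_{u_\nu}$ have no common zero in $\mathbb A$. Hence
$\f=\sum_\nu\eta_\nu d_{u_\nu}^n$, where
$\eta_\nu=\f\,\overline{d_{u_\nu}^n}\big/\sum_i|d_{u_i}|^{2n}$ belongs to
$C_c^\infty$. By \eqref{average},
$\|\f(2^{-j}D)x\|_p\les\omega_p^n(x,2^{-j-2})$. As $\omega_p^n(x,\e)$ increases
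with $\e$, these two estimates prove the theorem.
\end{proof}

\end{document}
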